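\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumerate}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\cd}{{\cc^2}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lo}{{\lambda_0}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title[Stability beyond hyperbolic measures]{Stability beyond hyperbolic measures for polynomial automorphisms of $\cd$}
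\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a substantial holomorphic family of polynomial automorphisms of $\cd$ whose periodic orbits do not bifurcate. Berger and Dujardin proved that a subset of the Julia set $J^*$, of full mass for every hyperbolic invariant measure, moves holomorphically. We show that the same is true for all invariant measures on $J^*$. The main ingredient is a closing lemma, with control on the size of stable manifolds, for measures with a zero Lyapunov exponent.

We also obtain a result that holds at every point: for strongly dissipative maps, the motion can only branch at points lying on a holomorphic disk contained in the filled Julia set.
\end{abstract}

\maketitle

\section{Introduction}

Let $(f_\la)_{\la\in\La}$ be a holomorphic family of polynomial automorphisms of $\cd$ of dynamical degree $d\geq2$. It is called \emph{weakly stable} if no periodic point changes type. We assume that the family is \emph{substantial}; this condition is recalled in \S\ref{subs:families}, and it holds for all dissipative families. Dujardin and Lyubich \cite{dl} showed that in a weakly stable family the closure $J^*$ of the set of saddle points moves under a \emph{branched} holomorphic motion. Thus every point of $J^*$ can be followed holomorphically, but two continuations might collide. In dimension 1 the Hurwitz Theorem forbids collisions, and structural stability on the Julia set follows \cite{mss,lyubich}. Whether the same conclusion holds in $\cd$ is an open question.

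The best answer so far is due to Berger and Dujardin \cite{bd}. They proved that there is no collision at \emph{regular} points, which are limits of saddle points with stable and unstable manifolds of definite size. By Katok's closing lemma \cite{katok}, these points have full mass for every \emph{hyperbolic} invariant measure. The analogous result for endomorphisms of projective spaces \cite{br} also requires non-zero Lyapunov exponents. This leaves out the neutral part of the dynamics, for instance the measure carried by the attractor of an infinitely renormalizable H\'enon map \cite{clm}.

\medskip

Our first result removes the hyperbolicity assumption. By a \emph{section} we mean a holomorphic map $\gamma:\La\to\cd$ such that $\gamma(\la)$ belongs to the filled Julia set $K_\la$ for every $\la$.

\begin{theo}\label{theo:all}
Let $(f_\la)_{\la\in\La}$ be a weakly stable substantial family. There exist invariant Borel sets $X_\la\subset J^*_\la$, containing the regular points, such that:
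\begin{enumerate}[(i)]
\item $X_\la$ has full mass for every $f_\la$-invariant probability measure on $J^*_\la$;
\item through every point of $X_\la$ passes exactly one section $\gamma$, and $\gamma(\la')\in X_{\la'}$ for all $\la'$.
\end{enumerate}
The resulting holomorphic motion of $X_\la$ is a topological conjugacy between the maps $f_\la|_{X_\la}$.
\end{theo}

So collisions are invisible to ergodic theory, in the following sense.

\begin{coro}\label{coro:simplex}
In a weakly stable substantial family, the simplices of invariant probability measures on $J^*_\la$ are affinely homeomorphic, and corresponding measures define isomorphic systems. Moreover, if two graphs $\gamma,\gamma'$ of the branched motion of $J^*$ meet, then for every $\la$
\[\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\norm{f_\la^n(\gamma(\la))-f_\la^n(\gamma'(\la))}=0.\]
\end{coro}

The criterion of \cite{bd} applies to a larger class than regular points, namely the \emph{s-regular and exposed} points (see \S\ref{subs:families}). Theorem \ref{theo:all} follows from this criterion and from the next statement, which is about a single map.

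\begin{theo}\label{theo:closing}
Let $f$ be a dissipative polynomial automorphism of $\cd$ with $d\geq 2$, and let $\nu$ be any invariant probability measure supported on the forward Julia set $J^+$. Then $\nu$-almost every point is s-regular and exposed. In particular, it is a limit of saddle points whose stable manifolds have size bounded from below.
\end{theo}

That $\nu$ is supported on $J^*$ is Dujardin's closing lemma \cite{closing}. We do not use that result, and what is new here is the control of the stable manifolds. Such a control was announced in \cite[Example 4.7]{bd} under two further assumptions: the Jacobian is very small, and $\nu$ is already known to be a limit of measures equidistributed on periodic orbits.

\medskip

Our last result makes no reference to invariant measures. Put
\[\chi(f)=\lim_{n\to\infty}\frac1n\log\max_K\norm{Df^n},\]
and say that $f$ is \emph{strongly dissipative} if $\abs{\jac f}<e^{-3\chi(f)}$. For any given polynomial $p$ of degree at least 2, the H\'enon map $(x,y)\mapsto(p(x)-by,x)$ has this property when $b$ is small.

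\begin{theo}\label{theo:disk}
Let $(f_\la)_{\la\in\La}$ be a weakly stable family, and assume that $f_\lo$ is strongly dissipative. If two distinct sections take the same value $x$ at $\lo$, then $x$ lies on a non-constant holomorphic disk contained in $K_\lo$.
\end{theo}

\begin{coro}\label{coro:structural}
Let $(f_\la)$ be a weakly stable family of strongly dissipative maps. Assume that for every $\la$, no point of $J^*_\la$ lies on a non-constant holomorphic disk contained in $K_\la$. Then $J^*$ moves holomorphically without collisions, and the maps $f_\la|_{J^*_\la}$ are topologically conjugate.
\end{coro}

The assumption on disks holds for instance if the sets $K_\la$ have Hausdorff dimension less than 2. We do \emph{not} prove that weak stability implies structural stability on $J^*$ in general. For strongly dissipative maps, what remains is to understand whether a disk contained in $K$ can meet $J^*$.

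\medskip

Theorems \ref{theo:closing} and \ref{theo:disk} rest on the same construction. We iterate a small linear disk centered on $K$ until it starts to escape; at that time it crosses the stable manifold of a fixed saddle point. Pulling back gives a piece of stable manifold close to the center. This piece has definite size provided the derivative is never too small along the orbit of the crossing point. When the exponent is zero, the escape time can be arbitrarily long compared to the radius of the disk, and the center does not control the other orbits. We use potential theory to select a crossing point which is good at all time scales simultaneously.

The paper is organized as follows. In \S\ref{sec:prel} we state the results of \cite{bls,dl,bd} that we need. The construction above is carried out in \S\ref{sec:size}. Theorems \ref{theo:closing} and \ref{theo:all} are proved in \S\ref{sec:generic}, and Theorem \ref{theo:disk} in \S\ref{sec:disks}. As in \cite{bd}, the parameter space $\La$ is taken to be the unit disk $\dd$. We quote \cite{bd} with the numbering of its September 2014 arXiv version. The letters $c$ and $C$ denote positive constants which may change from line to line.

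\section{Preliminaries}\label{sec:prel}

\subsection{Polynomial automorphisms and their families}\label{subs:families}
Let $f$ be a polynomial automorphism of dynamical degree $d\geq2$, and let $b$ be its (constant) Jacobian; $f$ is \emph{dissipative} if $\abs b<1$. We write $K^\pm$ for the set of points with bounded orbit under $f^{\pm1}$, and $K=K^+\cap K^-$, $J^\pm=\partial K^\pm$. Every invariant probability measure is carried by the compact set $K$. The Green functions $G^\pm\geq0$ are continuous and plurisubharmonic. They vanish exactly on $K^\pm$, are pluriharmonic elsewhere, and satisfy $G^\pm\circ f=d^{\pm1}G^\pm$. The function $\max(G^+,G^-)$ is proper, locally uniformly in holomorphic families. See \cite{bs1,dl} for these facts.

If $q$ is a saddle periodic point, $W^s(q)$ and $W^u(q)$ denote the stable and unstable manifolds of its cycle.

\begin{thm}[{\cite[\S9]{bls}; see the proof of \cite[Def.-Prop. 4.4]{bd}}]\label{thm:bls}
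Let $q$ be a saddle point and $\phi:\dd\to\cd$ a holomorphic map. If $G^+\circ\phi$ (resp. $G^-\circ\phi$) is not harmonic, then $\phi$ meets $W^s(q)$ (resp. $W^u(q)$) transversally at some point.
\end{thm}

A curve has \emph{size $r$} at $p$ if a neighborhood of $p$ in the curve is a graph of slope at most 1 over the disk of radius $r$ in its tangent line. A point $p$ is \emph{s-regular} (of size $r$) if it is a limit of saddle points $p_n$ such that $W^s(p_n)$ has size $r$ at $p_n$. The corresponding pieces of $W^s(p_n)$ then converge to a disk through $p$, whose germ $W^s_\loc(p)$ does not depend on the sequence \cite[Prop. 4.2]{bd}. The point is \emph{exposed} if $G^-$ does not vanish identically on this germ.

Let $\mathcal R^s\subset J^*$ be the invariant set of s-regular and exposed points. It is a Borel set, since the s-regular points of size $r$ form a closed set on which the local stable manifolds vary continuously. It contains the regular points, hence it has full mass for every ergodic measure with one positive and one negative exponent \cite[\S4.1]{bd}.

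\medskip

A family is \emph{substantial} if either all its members are dissipative, or the multipliers $\alpha_1,\alpha_2$ of a periodic point never satisfy a persistent relation $\alpha_1^{t_1}\alpha_2^{t_2}=c$ with $\abs c=1$ and real $(t_1,t_2)\neq(0,0)$ (see \cite{dl} and \cite[Rmk 2.3]{cd}). In particular $\abs{\jac f_\la}\not\equiv1$ in a substantial family.

In a weakly stable substantial family, each saddle point persists as a section. Let $\mathcal J$ be the closure of the set of these sections for locally uniform convergence; this is the branched motion of $J^*$. It is a compact metrizable space on which the family acts by a homeomorphism, and each evaluation map $\pi_\la:\mathcal J\to J^*_\la$ is continuous, surjective and equivariant \cite{dl}.

\begin{thm}[{\cite[Thm 4.8]{bd}}]\label{thm:bd}
In a weakly stable substantial family, for every $\lo$, exactly one section $\gamma$ passes through any given point of $\mathcal R^s_\lo$, and $\gamma(\la)\in\mathcal R^s_\la$ for all $\la$.
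\end{thm}

\begin{prop}[{\cite[\S5]{dl}, \cite[Prop. 2.2, Lem. 2.3 and 4.11]{bd}}]\label{prop:motion}
In a weakly stable substantial family, let $q_\la$ be a saddle point. Let $\psi_\la:\cc\to\cd$ be a holomorphic family of parameterizations of one component of $W^s(q_\la)$.
\begin{enumerate}[(i)]
\item There exist a holomorphic motion $(h_\la)$ of $\cc$ and a constant $C$ such that $G^-_\la\circ\psi_\la\circ h_\la\leq C\,G^-_0\circ\psi_0$ for $\la$ close to $0$.
\item If a section meets $W^s(q_\la)$ for one parameter, then it does so for all parameters.
\end{enumerate}
\end{prop}

\subsection{A minimum modulus estimate}
We will need an integrated form of the classical lower bounds for subharmonic functions on circles. For a function $u$ on $\dd$ and $0<s<1$, put
\[\osc_u(s)=\sup_{\abs\zeta<\min(3s,1)}u(\zeta)-\inf_{\abs\zeta=s}u(\zeta).\]

\begin{lem}\label{lem:osc}
If $u\leq0$ is subharmonic on $\dd$ and $0<\ell\leq1/2$, then
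\[\int_0^{1-\ell}\osc_u(s)\,\frac{ds}s\leq\frac C\ell\abs{u(0)},\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
The quantity $\osc_u$ is subadditive in $u$. By the Riesz representation, it is therefore enough to treat the case where $u$ is harmonic, and the case $u(\zeta)=\log\abs{\frac{\zeta-a}{1-\bar a\zeta}}$ with $a\neq0$.

Suppose that $u$ is harmonic on $D(0,1-\ell/2)$. The Harnack inequality gives $\osc_u(s)\leq Cs\abs{u(0)}$ for $s\leq1/6$, and $\osc_u(s)\leq4\abs{u(0)}/\ell$ for $s\leq1-\ell$. This settles the first case, and the second one when $\abs a\geq1-\ell/2$.

If $\abs a<1-\ell/2$, then $\abs{u(0)}=\log(1/\abs a)\geq\ell/2$. We have
\[\osc_u(s)\leq\log\frac{3s+\abs a}{\big|s-\abs a\big|}+Cs\quad\text{for }s\leq\tfrac16,\qquad \osc_u(s)\leq\log\frac2{\big|s-\abs a\big|}\quad\text{for all }s.\]
Setting $s=\abs at$ in the first bound, we see that the integral is at most $C(1+\log(1/\abs a))$, which is at most $3C\abs{u(0)}/\ell$.
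\end{proof}

\section{Stable manifolds of definite size}\label{sec:size}

In this section we fix an automorphism $f$ and a saddle point $q$. Put $A=e^{16}$ and let $Q$ be the compact set $\set{G^+\leq A,\ G^-\leq1}$. If $G^-(w)\leq1$ and $G^+(w)\leq Ad^{-m}$, then $w,f(w),\dots,f^m(w)$ belong to $Q$. Let $H\geq2$ be a bound for $\norm{Df}$ and $\norm{(Df)^{-1}}$ on the 1-neighborhood of $Q$.

\subsection{Disks at their escape time}
As in \cite{bs8}, we normalize disks by means of the Green function. Let $\mathcal F$ be the set of holomorphic maps $\phi:\dd\to Q$ such that $G^+(\phi(0))\geq1/d$ and $G^+\circ\phi$ has a zero in $\overline D(0,1/2)$. For $\phi\in\mathcal F$, let $\mu_\phi$ be the restriction to $D(0,2/3)$ of the Laplacian of $G^+\circ\phi$.

\begin{lem}\label{lem:F}
There exist positive constants $c_0,\eta_0,C$ such that for every $\phi\in\mathcal F$:
\begin{enumerate}[(i)]
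\item $\mu_\phi$ has mass at least $c_0$, and gives mass at most $c_0/4$ to any disk of radius $\eta_0$;
\item $\int\abs u\,d\mu_\phi\leq C\abs{u(0)}$ for every subharmonic function $u\leq0$ on $\dd$;
\item there is $\xi\in\dd$ such that $\phi(\xi)\in W^s(q)$, the curve $W^s(q)$ has size $c_0$ at $\phi(\xi)$, and $\phi'(\xi)$ is non-zero and makes an angle at least $c_0$ with it.
\end{enumerate}
\end{lem}

\begin{proof}
The family $\mathcal F$ is compact. By the minimum principle, $G^+\circ\phi$ is not harmonic on $D(0,2/3)$. The mass of $\mu_\phi$ is thus a positive lower semicontinuous function of $\phi$, so it is bounded from below. Item (iii) follows from Theorem \ref{thm:bls}, the persistence of transverse intersections, and compactness.

Since $0\leq G^+\circ\phi\leq A$, the Chern--Levine--Nirenberg inequality gives $\int\abs u\,d\mu_\phi\leq C\norm u_{L^1(\dd)}$ for subharmonic $u\leq 0$. By the submean inequality $\norm u_{L^1(\dd)}\leq\pi\abs{u(0)}$, whence (ii). Taking $u=\log(\abs{\xi-a}/2)$ with $a\in\dd$ in the $L^1$ bound, we get $\mu_\phi(D(a,\eta))\leq C/\log(1/\eta)$. This completes the proof of (i).
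\end{proof}

Given a point $w$ and a unit vector $v$, we say that $(w,v)$ \emph{lands at time $n$} if $f^n(w)\in W^s(q)$, the curve $W^s(q)$ has size $c_0$ at $f^n(w)$, and $Df^n(w)v$ makes an angle at least $c_0$ with it.

\medskip

Now fix $z\in K^+$ and a unit vector $v$. For $\zeta\in\cc$ and $\sigma\in\mathbb R$, put
\[g(\zeta)=G^+(z+\zeta v),\qquad M(\sigma)=\max_{\abs\zeta\leq e^\sigma}g(\zeta),\qquad a_m(\zeta)=\norm{Df^m(z+\zeta v)v}.\]
The function $M$ is convex and non-decreasing, and $\log a_m$ is subharmonic. When $0<M(\sigma)\leq1$, the \emph{escape time} $n(\sigma)$ is the integer defined by $1/d<d^{n(\sigma)}M(\sigma)\leq1$.

The next lemma says that a definite proportion of the circles $\abs\zeta=e^\sigma$ carry the center of a disk whose image at the escape time belongs to $\mathcal F$. It is in the spirit of the Wiman--Valiron method \cite{hayman}, and its proof uses a continuous version of the Pliss Lemma.

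\begin{lem}\label{lem:doubling}
There exists $L_0\geq1$, depending only on $f$, with the following property. Let $I=[\sigma_0-L,\sigma_0]$ with $L\geq L_0$. Assume that $M(\sigma_0-L)>0$, and that $G^\pm(z+\zeta v)\leq1$ for $\abs\zeta\leq e^{\sigma_0}$. Then for every $\sigma$ in a subset of $I$ of measure at least $L/20$, there exist $\tau>0$ and a disk $D=D(\zeta_0,R)$ with $\abs{\zeta_0}=e^\sigma$ such that:
\begin{enumerate}[(a)]
\item $\sigma+2\tau\leq\sigma_0$ and $M(\sigma+2\tau)\leq AM(\sigma)$;
\item $D\subset D(0,\min(3e^\sigma,e^{\sigma+\tau}))$;
\item the map $\xi\mapsto f^{n(\sigma)}\big(z+(\zeta_0+R\xi)v\big)$ belongs to $\mathcal F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma\in I$. The map $\zeta\mapsto f^{n(\sigma)}(z+\zeta v)$ sends $D(0,e^\sigma)$ into $Q$, and sends $0$ into $K^+$. By the Schwarz Lemma and the uniform continuity of $G^+$ on $Q$, there is $t_0=t_0(f)$ such that $d^{n(\sigma)}M(\sigma-t_0)\leq1/(2d)$. Hence $M(\sigma-t_0)\leq M(\sigma)/2$. Let $M'$ be the left derivative of $M$ and put $\rho=M/M'$. By convexity, $0<\rho\leq\rho_0:=2t_0$ on $I$.

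For $\sigma<\sigma'$ in $I$, convexity also gives $M(\sigma')\leq M(\sigma)+M'(\sigma')(\sigma'-\sigma)$. Dividing by $M'(\sigma')$ we obtain
\[\rho(\sigma')\leq\rho(\sigma)+\sigma'-\sigma.\]
Put $F(\sigma)=\rho(\sigma)+\sigma/16$ and $\underline F(\sigma)=\inf_{[\sigma,\sigma_0]}F$. The function $\underline F$ is non-decreasing and, by the last inequality, $\frac{17}{16}$-Lipschitz. It increases by at least $L/16-\rho_0$ across $I$. It is locally constant near any continuity point of $F$ where $F>\underline F$, and $F$ has only countably many discontinuities. So $\set{F=\underline F}$ has measure at least $(L-16\rho_0)/17$. If $L_0$ is large, the part of this set where $\sigma\leq\sigma_0-8\rho_0$ has measure at least $L/20$.

Fix $\sigma$ in that part and put $\tau=4\rho(\sigma)$. For $0\leq t\leq2\tau$ we have $\rho(\sigma+t)\geq\rho(\sigma)-t/16\geq\rho(\sigma)/2$. Integrating $(\log M)'=1/\rho$ yields (a).

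Choose $\zeta_0$ with $\abs{\zeta_0}=e^\sigma$ and $g(\zeta_0)=M(\sigma)$, and let $R$ be twice the distance from $\zeta_0$ to $\set{g=0}$. Since $g(0)=0$, we have $R\leq2e^\sigma$. As $g$ is positive and harmonic on $D(\zeta_0,R/2)$, we have $\abs{\nabla g(\zeta_0)}\leq4M(\sigma)/R$. On the other hand $g(e^{-t}\zeta_0)\leq M(\sigma-t)$, so that $e^\sigma\abs{\nabla g(\zeta_0)}\geq M'(\sigma)$. Therefore $R\leq\tau e^\sigma$, which proves (b). Finally, (c) follows from (a), (b) and the choice of $R$.
\end{proof}

\subsection{Selection of a landing orbit}
Let $0<\e<1/10$. A sequence of positive integers $(m_i)_{i\geq1}$ is \emph{admissible} if $1+\e/2\leq m_{i+1}/m_i\leq1+\e$ for all $i$. Any increasing sequence of integers whose consecutive ratios tend to 1 has an admissible subsequence. We put $C_1=2+5\log H$ and $\log^-t=\max(0,-\log t)$.

The following proposition is the core of the paper.

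\begin{prop}\label{prop:selection}
For every $\e\in(0,1/10)$ there exist positive constants $\delta,c_1,T_0,C$ with the following property. Let $z\in K$, let $v$ be a unit vector, and let $T\geq T_0$ and $L_0\leq L\leq T$. Assume that $M(-T-L)>0$, and put $N=n(-T-L)$. Assume also that for some $B\geq1$, some $m_*\geq1$, and some admissible sequence $(m_i)$ with $m_1\leq m_*$:
\begin{enumerate}[(H1)]
\item $a_m(0)\geq B^{-1}e^{-\e m}$ for $m\leq N$;
\item $\frac12a_m(0)\leq a_m(\zeta)\leq2a_m(0)$ for $m\leq m_*$ and $\abs\zeta\leq e^{-T}$;
\item the set $\mathcal C$ of terms of $(m_i)$ lying in $[m_*/2,N]$ satisfies
\[\sum_{m\in\mathcal C}\big(t_m+\sqrt{t_m}\big)\leq\delta L,\qquad\text{where }t_m=\frac{T+\log m+\log^-a_m(0)}m.\]
\end{enumerate}
Then there exist $\zeta$ with $c_1e^{-T-L}\leq\abs\zeta\leq e^{-T}$, and $n\geq n(-T)$, such that $(z+\zeta v,v)$ lands at time $n$ and
\begin{equation}\label{eq:selection}
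\frac1{2B}e^{-C_1\e j}\leq a_j(\zeta)\leq Cj\,e^{2T+C_1\e j}\qquad\text{for }1\leq j\leq n.
\end{equation}
\end{prop}

\begin{proof}
We take $T_0$ so large that $G^\pm\leq1$ within distance $e^{-T_0}$ of $K$. Notice that $n(-T)\to\infty$ as $T\to\infty$, uniformly in $z$ and $v$, since $G^+$ is continuous and vanishes on $K$.

\medskip
\noindent{\bf Step 1.} Choice of a circle.
\smallskip

For $m\in\mathcal C$, let $\sigma_m$ be the largest $\sigma\leq-T$ such that $M(\sigma)\leq Ad^{-m}$. Since $m\leq N$, we have $\sigma_m\geq-T-L\geq-2T$. Put
\[\ell_m=\min(1/2,\sqrt{t_m})\geq\frac1{2m},\qquad R_m=e^{\sigma_m-\ell_m}.\]
The map $\zeta\mapsto f^m(z+\zeta v)$ sends $D(0,e^{\sigma_m})$ into $Q$. By the Cauchy estimates, $a_m\leq C_2me^{2T}$ on $D(0,R_m)$, with $C_2=C_2(f)$. Hence
\[u_m(\xi)=\log\frac{a_m(R_m\xi)}{C_2me^{2T}}\]
is a non-positive subharmonic function on $\dd$, and $\abs{u_m(0)}\leq3mt_m$ if $T_0\geq\log C_2$. Define
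\[\beta_m(\sigma)=\begin{cases}\frac1m\osc_{u_m}(e^\sigma/R_m)&\text{if }\sigma\leq\sigma_m-2\ell_m,\\1&\text{if }\sigma_m-2\ell_m<\sigma\leq\sigma_m,\\0&\text{if }\sigma>\sigma_m.\end{cases}\]
In the first case $e^\sigma/R_m\leq1-\ell_m/2$, so Lemma \ref{lem:osc} gives
\[\int_{\mathbb R}\beta_m\leq C\,\frac{t_m}{\ell_m}+2\ell_m\leq C\big(t_m+\sqrt{t_m}\big).\]
Apply Lemma \ref{lem:doubling} to $I=[-T-L,-T]$. By (H3), among the values of $\sigma$ that it provides there is one such that
\[\sum_{m\in\mathcal C}\beta_m(\sigma)\leq C_3\delta,\]
where $C_3$ is an absolute constant. We assume that $C_3\delta<1$. Let $\tau$, $D=D(\zeta_0,R)$ and $\phi\in\mathcal F$ be the objects attached to this $\sigma$. Put $n_1=n(\sigma)$, so that $n(-T)\leq n_1\leq N$, and let $\mathcal C'=\mathcal C\cap[1,n_1]$.

Let $m\in\mathcal C'$. By item (a) of Lemma \ref{lem:doubling}, $\sigma+2\tau\leq\sigma_m$. Since $\beta_m(\sigma)<1$, we also have $\sigma+2\ell_m\leq\sigma_m$. Averaging these two inequalities gives $e^{\sigma+\tau}\leq R_m$. So by item (b), $D$ is contained in the disk $D(0,\min(3e^\sigma,R_m))$. If $\Sigma_m$ denotes the supremum of $a_m$ on the latter disk, we obtain
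\begin{equation}\label{eq:Sigma}
a_m(0)\leq\Sigma_m\leq C_2me^{2T},\qquad a_m\leq\Sigma_m\text{ on }D,\qquad a_m(\zeta_0)\geq e^{-m\beta_m(\sigma)}\Sigma_m.
\end{equation}

\medskip
\noindent{\bf Step 2.} Choice of a point of $K^+$.
\smallskip

By \eqref{eq:Sigma}, the function
\[U(\xi)=\sum_{m\in\mathcal C'}\frac1m\log\frac{a_m(\zeta_0+R\xi)}{\Sigma_m}\]
is a sum of non-positive subharmonic functions on $\dd$, and $U(0)\geq-C_3\delta$. Let $t=c_2e^{-\e n_1}$, where the small constant $c_2$ is chosen below. Each of the following sets has $\mu_\phi$-measure at most $c_0/4$:
\begin{itemize}
\item the set $\set{U<-\e}$, by Lemma \ref{lem:F}(ii), provided $\delta$ is small in terms of $\e$;
\item the disk $D(-\zeta_0/R,\eta_0)$, by Lemma \ref{lem:F}(i);
\item the set of $\xi$ such that $\mu_\phi(D(\xi,t))<c_3t^2$, for a suitable $c_3=c_3(c_0)$. Indeed $D(0,2/3)$ is covered by $O(t^{-2})$ disks of radius $t/2$, and those which meet this set have measure less than $c_3t^2$.
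\end{itemize}
So we can pick $\xi_1\in D(0,2/3)$ in the support of $\mu_\phi$ and outside these three sets. Then $G^+(\phi(\xi_1))=0$, and Jensen's formula gives
\begin{equation}\label{eq:jensen}
\max_{\abs{\xi-\xi_1}=2t}G^+(\phi(\xi))\geq ct^2.
\end{equation}

Let $D'=D(\xi_1,2te^{L_0})$. If $c_2$ is small, then $D'\subset D(0,3/4)$ and the radius of $D'$ is at most $\eta_0/2$. For $m\in\mathcal C'$, the holomorphic map $\xi\mapsto Df^m(z+(\zeta_0+R\xi)v)v$ is bounded by $\Sigma_m$ on $\dd$, so it is $4\Sigma_m$-Lipschitz on $D(0,3/4)$. Its norm at $\xi_1$ is at least $e^{-\e m}\Sigma_m$, because $U(\xi_1)\geq-\e$. Since $m\leq n_1$, taking $c_2\leq e^{-L_0}/16$ ensures that
\begin{equation}\label{eq:good}
a_m(\zeta_0+R\xi)\geq\tfrac12e^{-\e m}\Sigma_m\qquad\text{for }\xi\in D'\text{ and }m\in\mathcal C'.
\end{equation}

\medskip
\noindent{\bf Step 3.} Landing.
\smallskip

We apply Lemma \ref{lem:doubling} a second time, in the same line. The base point is now $z+(\zeta_0+R\xi_1)v\in K^+$, and the interval is $[\log(2tR),\log(2tR)+L_0]$. By \eqref{eq:jensen}, the maximum of $G^+$ on the smallest of the corresponding disks is at least $ct^2d^{-n_1}$. We get a subdisk of $\zeta_0+RD'$ whose image under some iterate $f^n$ belongs to $\mathcal F$, with
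\[n(-T)\leq n\leq n_1+\frac{2\e n_1+C}{\log d}\leq(1+4\e)n_1.\]
The last inequality holds when $T_0$, hence $n_1$, is large. By Lemma \ref{lem:F}(iii), there is $\zeta\in\zeta_0+RD'$ such that $(z+\zeta v,v)$ lands at time $n$.

We have $\abs\zeta\leq e^{-T}$. Also $\abs\zeta\geq\eta_0R/2$ by the choice of $\xi_1$, and $\abs\zeta\geq e^\sigma-R$. Therefore $\abs\zeta\geq c_1e^\sigma\geq c_1e^{-T-L}$, with $c_1=\min(1/2,\eta_0/4)$.

It remains to prove \eqref{eq:selection}. Let $1\leq j\leq n$ and $j'=\min(j,n_1)$. If $j'\leq m_*$, put $m=j'$. Otherwise let $m$ be the largest term of $(m_i)$ not exceeding $j'$; then $m\geq(1-\e)j'$ and $m\in\mathcal C'$. In both cases $m\leq N$, $0\leq j-m\leq5\e j$, and
\[\tfrac12e^{-\e m}a_m(0)\leq a_m(\zeta)\leq Cme^{2T}.\]
In the second case this follows from \eqref{eq:Sigma} and \eqref{eq:good}. In the first it follows from (H2) and the Cauchy estimate $a_m(0)\leq Ce^{2T}$, valid for $m\leq N$. The forward orbit of $z+\zeta v$ stays in $Q$, so $a_j(\zeta)$ and $a_m(\zeta)$ differ by a factor at most $H^{5\e j}$. Together with (H1), this gives \eqref{eq:selection}.
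\end{proof}

Assumption (H2) will be checked by means of the following Cauchy estimate. If $f^m$ maps $\set{z+\zeta v:\abs\zeta<r_m}$ into the 1-neighborhood of $Q$, then
\begin{equation}\label{eq:linear}
\abs{a_m(\zeta)-a_m(0)}\leq C\abs\zeta r_m^{-2}\qquad\text{for }\abs\zeta\leq r_m/2.
\end{equation}

\subsection{Pulling back the stable manifold}
The next lemma is a finite time version of the stable manifold theorems for dissipative surface maps in \cite{bc,cp}. By \emph{coordinates adapted to $(w,v)$} we mean unitary affine coordinates $(x,y)$, centered at $w$, in which $v=(1,0)$.

\begin{lem}\label{lem:flat}
Let $\alpha,\beta\geq0$ satisfy $\abs b<e^{-4\alpha-3\beta}$, and let $B\geq1$. There exist $r,c,C>0$ with the following property. Assume that $G^-(w)\leq1$, that $(w,v)$ lands at time $n$, and that
\[B^{-1}e^{-\alpha j}\leq\norm{Df^j(w)v}\leq Be^{\beta j}\qquad\text{for }0\leq j\leq n.\]
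Then, in coordinates adapted to $(w,v)$, there is an open piece $\Gamma$ of $W^s(q)$ of the form $\set{x=\theta(y),\ \abs y<r}$, with $\theta(0)=0$ and $\abs{\theta'}\leq1/r$. Moreover $\diam f^j(\Gamma)\leq Ce^{-cj}$ for $j\leq n$.
\end{lem}

\begin{proof}
Write $a_j=\norm{Df^j(w)v}$. At each point $f^j(w)\in Q$ we use coordinates adapted to the unit vector $Df^j(w)v/a_j$. Then $f$ takes the form
\[(x,y)\longmapsto\Big(\frac{a_{j+1}}{a_j}x+\tau_jy,\ b_j\frac{a_j}{a_{j+1}}y\Big)+E_j(x,y),\]
where $\abs{b_j}=\abs b$, $\abs{\tau_j}\leq H$, $E_j(0)=0$, and $\norm{DE_j(x,y)}\leq C\norm{(x,y)}$ on the unit ball.

Choose $\kappa>2\alpha+3\beta$ such that $\abs be^{\kappa+2\alpha}<1$. For small constants $\eta,\eta'$, put
\[r_j=\eta\,a_je^{-\kappa j},\qquad s_j=\eta\eta'\,a_j^{-1}e^{-(\kappa+2\alpha)j}.\]
The ratios $r_{j+1}/r_j$ and $s_{j+1}/s_j$ are bounded above and below, and
\[r_j\leq B\eta\,e^{-(\kappa-\beta)j},\qquad\frac{s_j}{r_j}\leq B^2\eta',\qquad\frac{r_j^2}{s_j}\leq B^3\frac\eta{\eta'}.\]
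In the rescaled coordinates $X=x/r_j$, $Y=y/s_j$, the map $f$ becomes the linear map
\[(X,Y)\longmapsto(e^\kappa X,\ b_je^{\kappa+2\alpha}Y)\]
plus a term which vanishes at the origin. On the unit bidisk, the derivative of this term is at most $C(s_j/r_j+r_j^2/s_j)$. Choosing first $\eta'$ and then $\eta$ makes it as small as we wish.

Call a graph $X=\Theta(Y)$ over the unit disk \emph{vertical} if $\Theta(0)=0$ and $\abs{\Theta'}\leq1$. The linear map above expands $X$ and contracts $Y$ uniformly. So by the usual graph transform, the preimage of a vertical graph at time $j+1$ contains a vertical graph at time $j$.

By the landing assumption, at time $n$ the curve $W^s(q)$ contains a graph $x=\theta(y)$ through the origin, over $\abs y<c'$ and of slope at most $1/c'$, where $c'=c'(c_0)$. If $\eta$ and $\eta'$ are small, this graph contains a vertical one. Pulling back $n$ times, we obtain $\Gamma$, with $r=\eta\eta'$. Finally $\diam f^j(\Gamma)\leq Cr_j$.
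\end{proof}

\section{Holomorphic motion of generic points}\label{sec:generic}

\subsection{Measures with a zero exponent}
We begin with two ergodic lemmas. The first one is standard.

\begin{lem}\label{lem:tube}
Let $\nu$ be an ergodic invariant probability measure with top Lyapunov exponent $\chi^+$, and let $\eta\geq0$ with $\eta>\chi^+$. For $\nu$-a.e. $z$ there is $c>0$ such that, for every $m$, the ball $B(z,ce^{-\eta m})$ is mapped by $f^m$ into the 1-neighborhood of $K$.
\end{lem}

\begin{proof}
For a suitable integer $k$ and a small $\varrho<1$, the function
\[\Psi(x)=\frac1k\log\max_{\overline B(x,\varrho)}\norm{Df^k}\]
satisfies $\int\Psi\,d\nu<\eta$. Suppose that the orbit of $y$ stays within distance $\varrho$ of that of $z$ before time $j$. Cut $[0,j]$ into blocks of length $k$ in the $k$ possible ways, and take the average. By the Birkhoff Theorem, for a.e. $z$ this gives
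\[\log\norm{Df^j(y)}\leq\sum_{i<j}\Psi(f^i(z))+C\leq\eta j+C(z).\]
Let $c=\varrho e^{-C(z)}$. By induction on $j\leq m$ and the mean value inequality, $f^j(B(z,ce^{-\eta m}))$ is contained in $B(f^j(z),\varrho)$.
\end{proof}

Birkhoff sums of mean zero are $o(m)$, but at no definite rate, and this is too weak to verify (H3) directly. The following dichotomy will serve as a substitute.

\begin{lem}\label{lem:dichotomy}
Let $S_m$ be the Birkhoff sums of a bounded function of mean zero over an ergodic system $(f,\nu)$. Then $\nu$-a.e. $z$ satisfies at least one of the following properties:
\begin{enumerate}[(a)]
\item $\limsup S_m(z)/\log m=+\infty$;
\item there is an increasing sequence of integers $(m_i)$ such that $m_{i+1}/m_i\to1$ and $S_{m_i}(z)\geq-\sqrt{m_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
The set where (a) fails is a countable union of sets of the form
\[P=\set{z:\ S_m(z)\leq C\log(m+1)\text{ for all }m\geq1}.\]
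Assume that $\nu(P)>0$, and let $r_k$ be the $k$-th return time to $P$. Kac's formula gives $\int_Pr_k\,d\nu=k$ and $\int_PS_{r_k}\,d\nu=0$. Considering negative and positive parts, and using the concavity of the logarithm, we get
\[\int_PS_{r_k}^-\,d\nu=\int_PS_{r_k}^+\,d\nu\leq C\int_P\log(r_k+1)\,d\nu\leq C'\log(k+1).\]
Hence the set of $z\in P$ with $S_{r_k}<-\sqrt k$ has measure at most $C'\log(k+1)/\sqrt k$. This is summable along $k=i^3$. Since $r_k\geq k$ and $r_k/k\to1/\nu(P)$ almost everywhere, the Borel--Cantelli Lemma shows that (b) holds for a.e. $z\in P$, with $m_i=r_{i^3}(z)$ and $i$ large.
\end{proof}

\subsection{Proofs of Theorems \ref{theo:closing} and \ref{theo:all}}

\begin{proof}[Proof of Theorem \ref{theo:closing}]
By ergodic decomposition we may assume that $\nu$ is ergodic. The sum of its exponents is $\log\abs b<0$. If $\chi^+<0$, Lemma \ref{lem:tube} with $\eta=0$ shows that almost every point is interior to $K^+$, which is impossible for a measure on $J^+$. If $\chi^+>0$, then $\nu$ is hyperbolic and the result was recalled in \S\ref{subs:families}.

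We are left with the case $\chi^+=0$. Let $E^c\oplus E^s$ be the Oseledets splitting, with exponents $0$ and $\log\abs b$. The functions $S_m=\log\norm{Df^m|_{E^c}}$ are the Birkhoff sums of a bounded function of mean zero. Fix $z\in K\cap J^+$ satisfying the conclusions of the (two-sided) Oseledets Theorem, of Lemma \ref{lem:dichotomy}, and of Lemma \ref{lem:tube} for every $\eta>0$. Fix a saddle point $q$. Finally, choose $\e$ so small that $\alpha=C_1\e$ and $\beta=(C_1+3)\e$ satisfy $\abs b<e^{-4\alpha-3\beta}$.

\medskip
\noindent{\bf Step 1.} Choice of a line.
\smallskip

We claim that there is a unit vector $v\notin E^s(z)$ such that $M(\sigma)>0$ for every $\sigma$. Suppose not. By Baire's Theorem, there is a radius $r>0$ and an open set of directions in which the linear disk of radius $r$ centered at $z$ is contained in $K^+$. In suitable coordinates centered at $z$, the function $G^+$ then vanishes on $\set{\abs x=r',\ \abs y\leq r''}$ for some $r',r''>0$. By the maximum principle it vanishes on a neighborhood of $z$, contradicting $z\in J^+$.

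Fix such a vector $v$. Since $v\notin E^s(z)$, the difference $\log a_m(0)-S_m(z)$ is bounded. In particular $\log a_m(0)=o(m)$.

\medskip
\noindent{\bf Step 2.} Proposition \ref{prop:selection} applies for arbitrarily large $T$.
\smallskip

We take $L=T$ and $m_*=T/\e$, so that $N=n(-2T)$. Assumption (H1) holds with a constant $B$ independent of $T$. For (H2), use Lemma \ref{lem:tube} with $\eta=\e/4$ together with \eqref{eq:linear}. For $m\leq m_*$ and $\abs\zeta\leq e^{-T}$, this gives
\[\abs{a_m(\zeta)-a_m(0)}\leq Ce^{-T+\e m/2}.\]
Since $a_m(0)\geq ce^{-\e m/4}$, the right hand side is less than $a_m(0)/2$ when $T$ is large.

For (H3), observe first that $t_m\leq1$ for $m\geq m_*/2$ when $T$ is large. We now use Lemma \ref{lem:dichotomy}.

In case (a), we claim that $\liminf_{T\to\infty}T^{-1}\log n(-2T)=0$. Otherwise $n(-2T)\geq e^{cT}$ for all large $T$. Given a large $m$, take $T=c^{-1}\log m$. Then $m\leq n(-2T)$, so the Cauchy estimate gives $a_m(0)\leq Ce^{2T}=Cm^{2/c}$, contradicting (a). Now fix any admissible sequence. The sum in (H3) is at most $2\,\#\mathcal C\leq C\log N$, which is $o(T)$ along a sequence of values of $T$ tending to infinity.

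In case (b), take an admissible subsequence of the sequence given by the lemma. For $m\in\mathcal C$ we then have $t_m\leq T/m+Cm^{-1/2}$. The elements of $\mathcal C$ grow geometrically and are at least $T/(2\e)$, so the sum in (H3) is bounded independently of $T$.

In both cases (H3) holds for arbitrarily large $T$.

\medskip
\noindent{\bf Step 3.} Conclusion.
\smallskip

We obtain sequences $T_k\to\infty$, $\zeta_k\to0$ and $n_k\to\infty$ such that $(z+\zeta_kv,v)$ lands at time $n_k$. Moreover, for some $B'$ independent of $k$,
\[(B')^{-1}e^{-\alpha j}\leq a_j(\zeta_k)\leq B'e^{\beta j}\qquad\text{for }j\leq n_k.\]
The lower bound is given by \eqref{eq:selection}. The upper bound follows from (H2) when $j\leq T_k/\e$, and from \eqref{eq:selection} when $j>T_k/\e$.

By Lemma \ref{lem:flat}, in coordinates adapted to $(z,v)$, the curve $W^s(q)$ contains graphs $\Gamma_k=\set{x=\theta_k(y),\ \abs y<r}$ of uniformly bounded slope, with $\theta_k(0)=\zeta_k$. After extraction they converge to a graph $\Gamma$ through $z$, and $\diam f^j(\Gamma)\leq Ce^{-cj}$ for all $j\geq0$. Hence $T_z\Gamma=E^s(z)$.

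The vectors of $E^s(z)$ grow exponentially under backward iteration. By the Cauchy estimates, no neighborhood of $z$ in $\Gamma$ can therefore be contained in $K$. Since $\Gamma\subset K^+$, this means that $G^-|_\Gamma$ does not vanish identically near $z$. As $G^-(z)=0$, it is not harmonic in any neighborhood of $z$.

By Theorem \ref{thm:bls}, $W^u(q)$ meets $\Gamma$ transversally at points arbitrarily close to $z$. These intersections persist, so after a further extraction each $\Gamma_k$ contains a transverse homoclinic point $y_k$, with $y_k\to z$. By Smale's theorem, $y_k$ belongs to a horseshoe. It is thus a limit of saddle points whose stable manifolds contain disks converging to $\Gamma_k\cap\set{\abs y<r/2}$ (compare \cite[Example 4.6]{bd}). A diagonal sequence of these saddle points shows that $z$ is s-regular and that $W^s_\loc(z)$ is the germ of $\Gamma$. We have just seen that $G^-$ does not vanish on this germ, so $z$ is exposed.
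\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:all}]
The family is substantial, so $\abs{\jac f_\lo}\neq1$ for some $\lo$. Replacing the family by its inverse if necessary, we may assume that $f_\lo$ is dissipative. Put $X_\la=\mathcal R^s_\la$. Item (ii) is Theorem \ref{thm:bd}. It shows that $\mathcal X=\pi_\la^{-1}(X_\la)\subset\mathcal J$ does not depend on $\la$, and that $\pi_\la$ has a single preimage over each point of $X_\la$. Since $\mathcal J$ is compact, $\pi_\la:\mathcal X\to X_\la$ is an equivariant homeomorphism. This gives the conjugacies.

Let $\nu$ be an invariant probability measure on $J^*_\la$. As $\pi_\la$ is a factor map between compact systems, $\nu=(\pi_\la)_*\widehat\nu$ for some invariant probability measure $\widehat\nu$ on $\mathcal J$. Theorem \ref{theo:closing}, applied to $(\pi_\lo)_*\widehat\nu$, shows that $\widehat\nu(\mathcal X)=1$. Hence $\nu(X_\la)=1$.
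\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:simplex}]
Every invariant probability measure on $\mathcal J$ is carried by $\mathcal X$, on which $\pi_\la$ is injective. So $(\pi_\la)_*$ is a continuous affine bijection between compact simplices, and $\pi_\la$ is an isomorphism for each invariant measure.

Now let $\gamma,\gamma'\in\mathcal J$ agree at $\la_1$, and consider any cluster value of the empirical measures along the orbit of $(\gamma,\gamma')$ in $\mathcal J\times\mathcal J$. It is invariant, and it is carried by the closed set of pairs agreeing at $\la_1$. Its first marginal is carried by $\mathcal X$, so the measure is carried by the diagonal. The result follows.
\end{proof}

\section{Collisions and holomorphic disks}\label{sec:disks}

In this section we prove Theorem \ref{theo:disk}. Shrinking the parameter disk, we may assume that $\lo=0$, that the family is dissipative (hence substantial), and that the sets $K_\la$ are uniformly bounded. We fix a saddle point $q_\la$, and objects without a subscript refer to $\la=0$.

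The idea is to place two pieces of $W^s(q)$ very close to the orbit of the collision point. These pieces persist over a definite range of parameters, and the two sections have to avoid them. The persistence is the content of the next lemma, which is \cite[Prop. 3.9]{bd} at a non-periodic base point. We use the same argument.

\begin{lem}\label{lem:persistence}
For every $r>0$ there exists $r'>0$ with the following property. Let $w\in Q$. Assume that, in some unitary affine coordinates centered at $w$, the graph $\Gamma=\set{x=\theta(y),\ \abs y<r}$ is an open piece of $W^s(q)$, with $\theta(0)=0$ and $\abs{\theta'}\leq1/r$. Then $\theta$ extends to a holomorphic function $\theta(\la,y)$ on $D(0,r')^2$, whose graph is an open piece of the immersed hypersurface $\widehat W^s=\bigcup_\la\set\la\times W^s(q_\la)$.
\end{lem}

\begin{proof}
Let $\psi_\la$ and $h_\la$ be as in Proposition \ref{prop:motion}, for the component of $W^s(q)$ containing $w$. Precomposing with affine maps which depend holomorphically on $\la$, we can arrange that $\psi_0(0)=w$, that $(y\circ\psi_0)'(0)=1$, and that $h_\la$ fixes $0$ and $1$. By the Koebe Theorem, $\psi_0(D(0,r/4))\subset\Gamma$, so $G^-\circ\psi_0\leq C$ on $D(0,r/4)$.

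For $\la$ in a fixed neighborhood of $0$, the maps $h_\la$ are uniformly quasiconformal and fix $0$, $1$ and $\infty$. Hence $h_\la(D(0,r/4))$ contains a disk $D(0,r'')$, with $r''$ depending only on $r$. On this disk $G^-_\la\circ\psi_\la\leq C$ and $G^+_\la\circ\psi_\la=0$. So $(\la,\zeta)\mapsto\psi_\la(\zeta)$ is bounded on a fixed bidisk, with a bound independent of $w$. The map $(\la,\zeta)\mapsto(\la,y\circ\psi_\la(\zeta))$ has Jacobian 1 at the origin. By the Cauchy estimates, it has a local inverse on a bidisk $D(0,r')^2$ of uniform size, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:disk}]
Let $\gamma_1\neq\gamma_2$ be sections with $\gamma_1(0)=\gamma_2(0)=x_0$, and write
\[\gamma_1(\la)-\gamma_2(\la)=\la^kv_0+O(\la^{k+1}),\qquad v_0\neq0.\]
For $j\in\mathbb Z$, put $x_j=f^j(x_0)$ and $v_j=Df^j(x_0)v_0$. Then
\[f_\la^j(\gamma_1(\la))-f_\la^j(\gamma_2(\la))=\la^kv_j+O(\la^{k+1}).\]
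Sections are uniformly bounded, so the Cauchy estimates show that the sequence $(v_j)_{j\in\mathbb Z}$ is bounded. Assume, by way of contradiction, that no non-constant holomorphic disk contained in $K$ passes through $x_0$.

\medskip
\noindent{\bf Step 1.} Disks coming from the past escape.
\smallskip

For $p\geq0$, let $\Phi_p(\zeta)=f^p(x_{-p}+\zeta v_{-p})$. Then $\Phi_p(0)=x_0$ and $\Phi_p'(0)=v_0$, and $G^-\circ\Phi_p\to0$ locally uniformly as $p\to\infty$. We claim that for every $s>0$ there is an integer $N_s$ such that
\begin{equation}\label{eq:escape}
\max_{\abs\zeta\leq s}G^+(\Phi_p(\zeta))\geq d^{-N_s}\qquad\text{for all large }p.
\end{equation}
Indeed, otherwise a subsequence of $(\Phi_p)$ would converge on $D(0,s)$ to a disk in $K$ with derivative $v_0$ at the origin.

Next, there exist $B\geq1$ and infinitely many integers $p$ such that
\begin{equation}\label{eq:record}
\norm{v_{-j}}\geq B^{-1}\norm{v_{-p}}\qquad\text{for }0\leq j\leq p.
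\end{equation}
This is clear if $\inf_{j\geq0}\norm{v_{-j}}>0$, since $(v_j)$ is bounded. Otherwise, take the times where $\norm{v_{-p}}$ reaches a new minimum.

\medskip
\noindent{\bf Step 2.} Construction of two pieces of stable manifold.
\smallskip

By strong dissipativity, we can fix $\beta>\chi(f)$ and $\e\in(0,1/10)$ such that $\abs b<e^{-4\alpha-3\beta}$, where $\alpha=C_1\e$. Fix also an admissible sequence. Let $L\geq L_0$ be a constant, to be chosen below, and let $\eta>0$ be small. For a large $p$ satisfying \eqref{eq:record}, we apply Proposition \ref{prop:selection} with
\[z=x_{-p},\qquad v=\frac{v_{-p}}{\norm{v_{-p}}},\qquad e^{-T}=\eta\norm{v_{-p}},\qquad m_*=\frac T{4\log H}.\]
Notice that $T\to\infty$ as $\eta\to0$, uniformly in $p$.

Let us check the assumptions. By \eqref{eq:escape} with $s=\eta e^{-L}$, we have $M(-T-L)>0$ and $N\leq p+N_s$. By \eqref{eq:record}, $a_m(0)\geq B^{-1}$ for $m\leq p$, and $a_m(0)\geq B^{-1}H^{-N_s}$ for $p<m\leq N$. So if $p$ is large enough in terms of $s$,
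\[a_m(0)\geq B^{-1}e^{-\e\sqrt m}\qquad\text{for all }m\leq N,\]
which implies (H1). Assumption (H2) follows, for large $T$, from \eqref{eq:linear} with $r_m=H^{-m}$ and from the bound $a_m(0)\geq H^{-m}$. Finally, when $T\geq\log B$ we have $t_m\leq2T/m+2m^{-1/2}$ for $m\leq N$. The elements of $\mathcal C$ grow geometrically and are at least $T/(8\log H)$, so the sum in (H3) is bounded by a constant depending only on $\e$ and $H$. We fix $L$ accordingly, and (H3) holds.

We thus obtain $\zeta$ such that
\[c_1e^{-L}\eta\norm{v_{-p}}\leq\abs\zeta\leq\eta\norm{v_{-p}},\]
the pair $(z+\zeta v,v)$ lands at some time $n$, and $a_j(\zeta)\geq(2B)^{-1}e^{-\alpha j}$ for $j\leq n$.

For the upper bound on $a_j(\zeta)$, recall that $\beta>\chi(f)$. So there is an integer $j_0$ such that $\norm{Df^{j_0}}\leq e^{\beta j_0}$ on a neighborhood of $K$. The point $z+\zeta v$ belongs to $K^+$, and $G^-$ is small at this point when $\eta$ is small. Its forward orbit therefore stays in that neighborhood, and $a_j(\zeta)\leq Ce^{\beta j}$ for all $j$. So Lemmas \ref{lem:flat} and \ref{lem:persistence} apply, with constants independent of $\eta$ and $p$.

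We carry out this construction twice, for $\eta$ and for $c_1e^{-L}\eta/2$, with the same $p$. In coordinates adapted to $(z,v)$, we get two open pieces
\[V_i=\set{x=\theta_i(\la,y),\ (\la,y)\in D(0,r')^2},\qquad i=1,2,\]
of $\widehat W^s$. Here $r'$ does not depend on $\eta$ or $p$, and the numbers $\zeta_i=\theta_i(0,0)$ satisfy
\begin{equation}\label{eq:barriers}
0<\abs{\zeta_2}\leq\abs{\zeta_1}/2,\qquad\abs{\zeta_1}\leq\eta\norm{v_{-p}}.
\end{equation}
The pieces $V_1$ and $V_2$ are disjoint. Indeed $\widehat W^s$ is injectively immersed, so if they met they would share an open set, and we would have $\theta_1\equiv\theta_2$.

\medskip
\noindent{\bf Step 3.} Conclusion.
\smallskip

Consider the sections $\widetilde\gamma_i(\la)=f_\la^{-p}(\gamma_i(\la))$, which pass through $z$ at $\la=0$. By the Cauchy estimates there is $r_1\in(0,r')$, independent of $\eta$ and $p$, such that $\abs{y\circ\widetilde\gamma_i}<r'$ on $D(0,r_1)$.

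We claim that over $D(0,r_1)$ the graph of $\widetilde\gamma_i$ avoids $V_1$ and $V_2$. Suppose that it meets $V_l$ at a parameter $\la_1$. By Proposition \ref{prop:motion}(ii), the forward iterates of $\widetilde\gamma_i$ converge to the cycle of $q_\la$ for every $\la$, and by normality the convergence is locally uniform. Near $\la_1$, a high iterate of this graph therefore lies in the local stable manifold of the cycle, which is a smooth hypersurface. The same iterate of the germ of $V_l$ at the intersection point is open in that hypersurface. So the holomorphic function $x\circ\widetilde\gamma_i-\theta_l(\la,y\circ\widetilde\gamma_i)$ vanishes near $\la_1$, hence on $D(0,r_1)$. But its value at $0$ is $-\zeta_l\neq0$. The claim is proved.

Now put
\[\Xi(\la,x,y)=\frac{x-\theta_2(\la,y)}{\theta_1(\la,y)-\theta_2(\la,y)},\qquad F_i(\la)=\Xi(\la,\widetilde\gamma_i(\la)).\]
The functions $F_1$ and $F_2$ are holomorphic on $D(0,r_1)$ and omit the values $0$ and $1$. By \eqref{eq:barriers}, $\abs{F_i(0)}=\abs{\zeta_2}/\abs{\zeta_1-\zeta_2}\leq1$. By Schottky's Theorem they are bounded by an absolute constant on $D(0,r_1/2)$. On the other hand, $v_{-p}=(\norm{v_{-p}},0)$ in our coordinates, so
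\[F_1(\la)-F_2(\la)=\frac{\norm{v_{-p}}}{\zeta_1-\zeta_2}\,\la^k+O(\la^{k+1}).\]
The Cauchy estimates and \eqref{eq:barriers} now give
\[\frac1{2\eta}\leq\frac{\norm{v_{-p}}}{\abs{\zeta_1-\zeta_2}}\leq C\Big(\frac2{r_1}\Big)^k.\]
The right hand side does not depend on $\eta$, so we reach a contradiction when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:structural}]
By Theorem \ref{theo:disk}, each map $\pi_\la:\mathcal J\to J^*_\la$ is injective. It is therefore an equivariant homeomorphism.
\end{proof}

\begin{rmk}
Theorem \ref{theo:disk} applies to all points of $K$, and in this generality the disks cannot be dispensed with. A point of $W^u(q)$ lying in the basin of a sink has many local continuations in $K_\la$, obtained by moving it inside $W^u(q_\la)$.

Strong dissipativity is used only to apply Lemma \ref{lem:flat}, because along an arbitrary orbit we have no better upper bound on the derivative than $e^{\beta j}$ with $\beta>\chi(f)$. We do not know whether the theorem holds for all dissipative maps.
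\end{rmk}

\end{document}
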